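\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Local decay for the BO equation]{A short proof of local energy decay for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz and Ponce showed that if the $L^1$-norm of an $H^1$ solution of the Benjamin-Ono equation grows at most like $t^a$, $a<1/2$, then its energy in a region of size $t^{1-a}/\log t$ is integrable against $dt/(t\log t)$, and so tends to zero along a sequence of times. We give a short proof of this theorem. The equation is integrated once in time, and the resulting local $L^2$ estimate is interpolated with the classical $H^1$ bound in a translation invariant norm. No commutator estimate, local smoothing identity or time dependent multiplier is needed. The proof covers all $a<1$ and gives a rate on every dyadic time interval.
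\end{abstract}

\maketitle

\section{Introduction and main results}

We study real-valued solutions of the initial value problem for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\partial_x(Du+u^2)=0,\qquad (x,t)\in\R\times\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $D^s$ is the Fourier multiplier with symbol $|\xi|^s$. Thus $D=\partial_x\mathcal H$, where the Hilbert transform $\mathcal H$ has symbol $-i\operatorname{sgn}\xi$. The equation is understood in the sense of distributions.

The model goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves. Two of its classical conserved quantities will be used below:
\begin{equation}\label{laws}
\int u^2\,dx\qquad\text{and}\qquad
I(u)=\int\Big(u_x^2+\frac32\,u^2Du+\frac12\,u^4\Big)dx.
\end{equation}
Global well-posedness in $H^s(\R)$ was obtained in \cite{ABFS} for $s>3/2$, in \cite{Ta} for $s\ge1$, and in \cite{IK} for $s\ge0$; see also \cite{MoPi}.

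Our subject is the decay of solutions in an expanding region around the origin. Following \cite{MP}, we suppose that for some $a\in[0,1)$ and $c_0>0$,
\begin{equation}\label{L1}
\sup_{t\in[0,T]}\|u(t)\|_1\le c_0\,(1+T^2)^{a/2}\qquad\text{for all }T>0.
\end{equation}

For $a<1/2$, Mu\~noz and Ponce \cite{MP} proved the statements \eqref{main} and \eqref{liminf} below, adapting their work \cite{MP1} on KdV type equations. They use two virial identities with time dependent weights. The first, for $u$, controls the local $L^2$-norm. The second, for $u^2$, is of local smoothing type and controls $D^{1/2}u$. It requires weighted estimates of Kenig and Martel \cite{KM} for the dispersive and cubic terms, and a commutator estimate for $D^{1/2}$.

The same two-step scheme is followed in \cite{LMP}, for the dispersion generalized equation, and in \cite{FLMP}, where \eqref{L1} is dropped and the region is $|x|<t^b$, $b<2/3$. More recently, the spectral theory of the Lax operator has led to soliton resolution for data in weighted spaces \cite{GGM,PT}, and to asymptotics in moving windows of fixed length for $L^2$ data \cite{BKV}. None of these results is used here.

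The purpose of this note is to show that the second virial identity can be discarded, and that the first reduces to an integration of \eqref{BO} in time. We prove the following.

\begin{thm}\label{TH}
Let $u\in C(\R:H^1(\R))$ be a solution of \eqref{BO} satisfying \eqref{L1} with $a\in[0,1)$. Fix $c>0$ and set
\[
b=1-a,\qquad \lambda(t)=\frac{c\,t^b}{\log t},\qquad w(x)=\frac1{1+x^2},
\]
\[
F(t)=\int w\Big(\frac{x}{\lambda(t)}\Big)\big(u^2+(D^{1/2}u)^2\big)(x,t)\,dx.
\]
There is a constant $C=C(a,c,c_0,\|u_0\|_{H^1})$ such that
\begin{equation}\label{rate}
\frac1T\int_T^{2T}F(t)\,dt\le\frac{C}{\sqrt{\log T}}\qquad\text{for all }T\ge10.
\end{equation}
Consequently,
\begin{equation}\label{main}
\int_{10}^\infty\frac{F(t)}{t\log t}\,dt<\infty
\end{equation}
and
\begin{equation}\label{liminf}
\liminf_{t\to\infty}F(t)=0.
\end{equation}
\end{thm}

\begin{rem}
For $a<1/2$, \eqref{main} and \eqref{liminf} are Theorem 1.1 of \cite{MP}, where $w$ is written $\phi'$. Since $w\ge1/2$ on $[-1,1]$, the integral of $u^2+(D^{1/2}u)^2$ over $|x|\le\lambda(t)$ tends to zero along a sequence of times. The opposite sign convention for the dispersion is covered by the change $u(x,t)\mapsto-u(-x,t)$, which does not alter $F$.
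\end{rem}

\begin{rem}
The proof rests on two observations. First, the local $L^2$ part of $F$ has averages of size $1/\log T$, whereas any positive power of $1/\log T$ suffices for \eqref{main}. So we can afford the square root lost in an interpolation. Second, this $L^2$ estimate does not depend on where the window is centered. So we can interpolate in a translation invariant norm, and $D^{1/2}$ never has to be commuted with the weight.
\end{rem}

\begin{rem}
The idea of reading local $L^2$ decay from the flux of $u$ comes from \cite{MP1,MP}. The use of conservation laws to pass from $L^2$ decay to decay of fractional derivatives appears, in qualitative form and for exterior regions, in a remark in the introduction of \cite{FLMP}. Lemma \ref{interp} is the classical argument for Landau--Kolmogorov inequalities, based on a Marchaud type formula and applied to a suitable norm.
\end{rem}

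\begin{rem}
Where \cite{MP} uses conservation of the energy, we use conservation of $I$. It serves only to show that $u$ is bounded in $H^1$. For a nonintegrable perturbation of \eqref{BO}, our method would need such a bound as a hypothesis.
\end{rem}

Section 2 recalls the $H^1$ bound and proves the interpolation inequality. Theorem \ref{TH} is proved in Section 3.

\section{Preliminary estimates}

The only result we quote is the standard well-posedness theorem, in the form of \cite[Theorem 1.1]{MoPi} (stated there for $-2u$):

\smallskip
\emph{For $s\ge1$, $T>0$ and $u_0\in H^s(\R)$, the problem \eqref{BO} has a unique solution in $C([0,T]:H^s(\R))$, and the map $u_0\mapsto u$ is continuous between these spaces.}
\smallskip

The next lemma is well known. We include its proof to fix the constants in \eqref{laws}.

\begin{lem}\label{H1}
If $u\in C(\R:H^1(\R))$ solves \eqref{BO}, then $\sup_{t\ge0}\|u(t)\|_{H^1}\le M$, where $M$ depends only on $\|u_0\|_{H^1}$.
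\end{lem}

\begin{proof}
For $H^3$ solutions, integration by parts and the identity $3\int f(\mathcal Hf)^2=\int f^3$ give $\frac{d}{dt}\int u^2=0$ and
\[
\frac{d}{dt}\int u_x^2=-2A,\qquad
\frac{d}{dt}\int u^2Du=\frac43A-4B,\qquad
\frac{d}{dt}\int u^4=12B,
\]
where $A=\int u_x^3$ and $B=\int u^2u_xDu$. So both quantities in \eqref{laws} are conserved. They are continuous on $H^1$, so by the quoted theorem they are also conserved for $H^1$ solutions. Finally, $\|Du\|_2=\|u_x\|_2$ and $\|u\|_4^4\le\|u\|_2^3\|u_x\|_2$ yield
\[
I(u)\ge\tfrac12\|u_x\|_2^2-\tfrac58\|u\|_2^3\|u_x\|_2,
\]
which bounds $\|u_x\|_2$.
\end{proof}

Given $T,R>0$, write $w_y(x)=w((x-y)/R)$. On the space $X=C([T,2T]:L^2(\R))$ define
\begin{equation}\label{N}
N(f)=\sup_{y\in\R}\Big(\frac1T\int_T^{2T}\!\!\int w_y(x)f^2(x,t)\,dx\,dt\Big)^{1/2}.
\end{equation}
This is a supremum of weighted $L^2$-norms, hence a norm. It is invariant under the translations $\tau_hf(x,t)=f(x-h,t)$, and $N(f)\le\sup_t\|f(t)\|_2$ because $w\le1$.

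\begin{lem}\label{interp}
If $f\in C([T,2T]:H^1(\R))$ and $\sup_t\|\partial_xf(t)\|_2\le M$, then
\[
N(D^{1/2}f)^2\le C\,M\,N(f),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\kappa=\int(1-\cos h)|h|^{-3/2}dh\in(0,\infty)$. By parity and scaling,
$\int(1-e^{-ih\xi})|h|^{-3/2}dh=\kappa|\xi|^{1/2}$, that is,
\[
\kappa\,D^{1/2}f=\int(f-\tau_hf)\,\frac{dh}{|h|^{3/2}}.
\]
The integral converges absolutely in $X$, since $\|(f-\tau_hf)(t)\|_2$ is at most $M|h|$ and at most $2\|f(t)\|_2$. The first of these bounds gives $N(f-\tau_hf)\le M|h|$, and translation invariance gives $N(f-\tau_hf)\le2N(f)$. By the triangle inequality,
\[
\kappa\,N(D^{1/2}f)\le\int\min\{M|h|,\,2N(f)\}\,\frac{dh}{|h|^{3/2}}=8\sqrt{2M\,N(f)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TH}}

Let $M$ be as in Lemma \ref{H1}. Constants $C$ depend only on $a$, $c$, $c_0$ and $M$. Fix $T\ge10$, and in \eqref{N} take
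\[
R=\frac{c\,(2T)^b}{\log T},\qquad\text{so that }\lambda(t)\le R\text{ for }t\in[T,2T].
\]

Since $Du+u^2\in C(\R:L^2(\R))$, the total flux
\[
G=\int_T^{2T}(Du+u^2)\,dt
\]
belongs to $L^2(\R)$. Integrating \eqref{BO} in time gives $\partial_xG=u(T)-u(2T)$. Hence $G$ lies in $H^1(\R)$ and vanishes at infinity, and by \eqref{L1},
\[
\|G\|_\infty\le\|u(T)\|_1+\|u(2T)\|_1\le C\,T^a.
\]

Now pair $G$ with $w_y$. We have $\|w_y\|_1=\pi R$ and $\|Dw_y\|_2=\|w_y'\|_2=R^{-1/2}\|w'\|_2$. Therefore, for every $y\in\R$,
\[
\int_T^{2T}\!\!\int w_y\,u^2\,dx\,dt
=\int w_y\,G\,dx-\int_T^{2T}\!\!\int u\,Dw_y\,dx\,dt
\le C\big(R\,T^a+T\,R^{-1/2}\big).
\]
Dividing by $T$ and recalling that $b=1-a>0$, we get
\begin{equation}\label{L2}
N(u)^2\le C\big(R\,T^{-b}+R^{-1/2}\big)\le\frac{C}{\log T}.
\end{equation}

On $[T,2T]$ one has $w(x/\lambda(t))\le w(x/R)$. Thus the bound $N(u)\le M$, Lemma \ref{interp} and \eqref{L2} give
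\[
\frac1T\int_T^{2T}F(t)\,dt\le N(u)^2+N(D^{1/2}u)^2\le C\,N(u)\le\frac{C}{\sqrt{\log T}},
\]
which is \eqref{rate}.

Finally, with $T_k=10\cdot2^k$,
\[
\int_{10}^\infty\frac{F(t)}{t\log t}\,dt
\le\sum_{k=0}^\infty\frac1{T_k\log T_k}\int_{T_k}^{2T_k}F(t)\,dt
\le C\sum_{k=0}^\infty\frac1{(k+1)^{3/2}}<\infty.
\]
This is \eqref{main}. By \eqref{rate}, each interval $[T_k,2T_k]$ also contains a time $t_k$ with $0\le F(t_k)\le C(k+1)^{-1/2}$, which proves \eqref{liminf}. \qed

\end{document}
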